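\documentclass[12pt,draftclsnofoot,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tree Coding for Exponential Noise Channels:\\Within a Few Bits of Optimal in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes with polynomial-time encoding and decoding are constructed for the additive exponential noise channel, and are shown to carry only a constant number of bits fewer than the best code of the same length and error probability. At signal-to-noise ratio $s$, the loss over the whole block is at most $\log(1+s)+1/(1+s)+\gamma+o(1)$ nats, where $\gamma$ is Euler's constant. This is about $2.6$ bits at $0$~dB. The codes therefore attain the capacity, the dispersion and the third-order term at every signal-to-noise ratio. The same bound holds under quasi-static fading, with no channel state information at either end.

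A codeword is a sum of pulses along a path in a random tree. The tree is tuned so that the encoder and the decoder both explore critical branching processes. The construction also list decodes every nonnegative noise vector of bounded sum, within a logarithmic number of bits of the volume bound. It attains the optimal moderate deviations constant, and it achieves the finite-length region of the exponential multiple-access channel up to a logarithmic term.
\end{abstract}

\section{Introduction}

Let $M^*(n,\epsilon)$ be the size of the largest code of length $n$ and average error probability at most $\epsilon$. For many memoryless channels,
\begin{equation}
\log M^*(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+O(\log n),\label{eq:normal}
\end{equation}
where $C$ is the capacity, $V$ is the dispersion and $Q$ is the Gaussian tail function \cite{PPV}. Under quasi-static fading, the capacity is replaced by the outage capacity and the square-root term typically disappears \cite{Yang}. These limits are proved with exponential-time decoders. A basic question is how many message bits must be given up when the encoder and decoder run in polynomial time.

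On the erasure channel almost nothing is given up, since random linear codes are decoded by Gaussian elimination \cite{Elias}. For general channels the published guarantees are much weaker. Polar codes \cite{Arikan} lose $O(n^{1-c})$ bits for a constant $c>0$ \cite{GX,HAU}. Large kernels reduce the loss to $n^{1/2+\kappa}$, for any $\kappa>0$, on discrete memoryless channels \cite{GRY,WD}. This still exceeds the second term of \eqref{eq:normal}. For worst-case binary errors even the first-order term is out of reach: polynomial-time list decoding attains the Blokh--Zyablov bound \cite{GR}, while capacity is attained in slightly subexponential time \cite{Silas}.

This paper studies the additive exponential noise (AEN) channel. Verd\'u \cite{Verdu} showed that its capacity is $\log(1+s)$, where $s$ is the signal-to-noise ratio (SNR). Kostina and Verd\'u \cite{KV} obtained its dispersion. Expansion coding \cite{Expansion} approaches the capacity with low complexity as the SNR grows. Si, Koyluoglu and Vishwanath \cite{SKV}, whose paper is our starting point, combined expansion coding with hierarchical polar codes. They approached the ergodic capacity of the fading AEN channel at high SNR, without channel state information (CSI) at the transmitter.

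We show that on the AEN channel the price of polynomial time is a constant number of bits. Our main result, Theorem~\ref{thm:main}, gives polynomial-time codes of size $M$ with
\begin{equation}
\log M\ \ge\ \log M^*(n,\epsilon)-\log(1+s)-\frac1{1+s}-\gamma-o(1)\label{eq:gap}
\end{equation}
for every fixed $s>0$ and $\epsilon\in(0,1)$. The loss is thus at most the capacity of one channel use plus $1.58$ nats. The result also covers quasi-static fading, where $s$ is the outage SNR and neither end has CSI. We know of no earlier published result of this precision for a channel with positive dispersion, other than channels of erasure type. Worst-case noise, multiple access and small error probabilities are treated in Theorems~\ref{thm:list}, \ref{thm:mac} and \ref{thm:small}.

The scheme draws on several known ideas. The decoder is a sequential decoder \cite{Wozencraft}, on a tree generated by hashing as in spinal codes \cite{Spinal}. When the levels of the tree correspond to successive channel uses, sequential decoding is limited by the cutoff rate \cite{JB}; see \cite{SV} for the exponential-server timing channel. Massey \cite{Massey} observed that splitting a channel can raise this limit. Here the levels correspond to successive portions of the input budget, as in rate splitting \cite{RU} and sparse superposition codes \cite{JoB}. The encoder searches for a word with a prescribed label, which is a form of binning \cite{KT}. The new ingredient is a tree in which both searches are exactly critical, for every message and every channel output.

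Section~II proves a bound on the cost of searching a random tree. Section~III constructs the code and analyzes it for bounded nonnegative noise. Section~IV treats exponential noise, with and without fading. Section~V concludes and lists what is left open. Logarithms are natural unless a base is shown. For vectors, $|x|$ is the sum of the coordinates, and $x\le y$ is meant coordinatewise.

\section{Introduction to Random Tree Search}

Consider a complete binary tree whose root has depth $1$ and whose last level has depth $A$. The children of a node $v$ are $v0$ and $v1$. Every node holds a \emph{record}, uniformly distributed on a finite set $\Omega$.

A \emph{weight} assigns to each node $v$ a number $w(v)\ge0$, determined by the records on the path from the root to $v$. We require that, for independent records and for $v$ of depth less than $A$,
\begin{equation}
\E\big[w(v0)+w(v1)\,\big|\,\text{records on the path to }v\big]=w(v).\label{eq:mart}
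\end{equation}
A node is \emph{live} if $w(v)>0$. By \eqref{eq:mart}, the parent of a live node is live, so the live nodes can be found by a search from the root. The weight has \emph{spread} $S$ if its positive values lie in $[w_0,Sw_0]$ for some $w_0>0$.

\begin{lemma}\label{lem:search}
Let $S\ge\max\{A,2\}$ be an integer and let $K=S^7$. If the records are $(2K+1)$-wise independent, then a weight of spread $S$ has more than $K$ live nodes with probability at most $e^{-S^3/8}$.
\end{lemma}

\begin{proof}
Keep a queue, which initially holds the root if the root is live. In each step, remove one node and insert its live children. The first $K$ steps read at most $2K+1$ records. Each possible transcript of these steps has the same probability as under full independence, so we may assume full independence.

Let $\Phi$ be the sum of $(A+1-\mathrm{depth}(v))w(v)$ over the queue. Initially $\Phi\le S^2w_0$. By \eqref{eq:mart}, removing $v$ changes $\Phi$ by $-w(v)\le-w_0$ in conditional expectation, and the same is true when $v$ has depth $A$. Given the past, the change lies in an interval of length $2S^2w_0$.

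If there are more than $K$ live nodes, then $\Phi>0$ after $K$ steps. The centered changes then sum to at least $Kw_0-S^2w_0\ge Kw_0/2$. By the Azuma--Hoeffding inequality, this has probability at most
\[
\exp\left(-\frac{2(Kw_0/2)^2}{K(2S^2w_0)^2}\right)=e^{-S^3/8}.\qedhere
\]
\end{proof}

In our application, $|\Omega|$ is a product of polynomially many primes, each at most $S$. For each prime factor $p$, counted with multiplicity, take a random polynomial of degree at most $2K$ over $\mathbb F_{p^A}$. Evaluate it at distinct field elements representing the nodes, and keep one $\mathbb F_p$-coordinate of the value. This gives uniform, $(2K+1)$-wise independent records. The description of the tree, and the time needed to compute one record, are polynomial in $S$.

\section{Tree Coding for Bounded Nonnegative Noise}

\subsection{System Model}

In this section the channel is
\[
Y=X+Z,\qquad X,Z\in\mathbb R_+^n,\qquad |X|\le\alpha,\qquad |Z|\le r,
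\]
and the noise is otherwise arbitrary. The outputs that can result from one codeword form a simplex of volume $r^n/n!$. All outputs lie in a simplex of volume $(\alpha+r)^n/n!$. Hence a code that can be list decoded with lists of size $L$ satisfies the volume bound
\begin{equation}
M\le L\,(1+\alpha/r)^n.\label{eq:volume}
\end{equation}

We work on a fine grid. Put
\begin{equation}
B=n^3,\qquad \delta=r/B,\qquad A=\lfloor\alpha/\delta\rfloor,\qquad S=A+B.\label{eq:grid}
\end{equation}
Throughout, $n$ exceeds a suitable absolute constant and $A\ge1$. Codewords have the form $X=\delta x$, where $x\in\mathbb Z_+^n$ and $|x|=A$. The decoder uses only
\[
y=\lfloor Y/\delta\rfloor=x+\lfloor Z/\delta\rfloor,
\]
which satisfies $x\le y$ and $A\le|y|\le S$. Running times are measured from the rounded output. They will be polynomial in $S$, hence in $n$ when $\alpha/r$ is bounded.

\subsection{Intuition}

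A codeword is built one unit at a time. A \emph{pulse} is a run of consecutive units placed on the same coordinate. While a pulse grows, it occasionally gives birth to a branch on which a new pulse starts at a random coordinate.

The decoder follows a branch as long as the partial codeword stays below $y$. Suppose that $|y|=S$, and that a pulse starts when the partial codeword is $x$. The remaining room is $\tau=|y-x|=S-|x|$. On a random coordinate, the pulse survives for $\tau/n$ steps on average, \emph{whatever the shape of $y-x$}. We let this pulse give birth with probability $n/\tau$ per step. It then has one child on average, and the search is critical. The transmitted path is never lost, since the noise is nonnegative.

The full tree is much larger than the part visited by the decoder. Its number of leaves is roughly
\[
\exp\Big(\int_B^S\frac n\tau\,d\tau\Big)=(S/B)^n,
\]
which matches \eqref{eq:volume}. To attach messages to leaves, we put random bits on the nodes at the same rate at which the tree grows. Finding a leaf with prescribed bits is then another critical search. A critical search often dies out, so we use polynomially many trees.

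\subsection{Encoder}

\subsubsection{The tree}
Each record consists of a coin, a position in $\{1,\dots,n\}$ and a string of label bits. The coin is uniform on a set of size $S!$, so that it can realize the probabilities below exactly. Some nodes are \emph{present}. A present node $v$ has a vector $x(v)$, a current position $i(v)$ and a parameter $\tau(v)$. Write $e_j$ for the $j$th unit vector.
\begin{itemize}
\item The root is present. If its record has position $j$, then $(x,i,\tau)=(e_j,j,S)$.
\item If $v$ is present at depth $t<A$, then $v0$ is present, with $(x,i,\tau)=(x(v)+e_{i(v)},\,i(v),\,\tau(v))$.
\item For the same $v$, the coin of $v1$ makes it present with probability $n/\tau(v)$. If its record has position $j$, then it starts a new pulse, with $(x,i,\tau)=(x(v)+e_j,\,j,\,S-t)$.
\end{itemize}
No other node is present. At depth $t$ we have $|x(v)|=t$ and $S-t+1\le\tau(v)\le S$. A \emph{leaf} is a present node of depth $A$.

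Let $u(t,\tau)$ be the expected number of leaves descending from a present node of depth $t$ and parameter $\tau$. Let $G=u(1,S)$, and define
\[
g(\sigma)=\prod_{j=2}^n\frac{\sigma+j}{B+j},\qquad
\Gamma(\sigma)=\frac{(\sigma+1)(g(\sigma)-1)}{n-1}.
\]

\begin{lemma}\label{lem:count}
For $\sigma=S-t$ and $\sigma+1\le\tau\le S$,
\begin{equation}
u(t,\tau)=1+\frac n\tau\,\Gamma(\sigma),\qquad \frac BS\le\frac{u(t,\tau)}{g(\sigma)}\le2.\label{eq:u}
\end{equation}
Moreover,
\begin{equation}
\log G\ge\log g(S-1)\ge(n-1)\log(1+\alpha/r)-2/n.\label{eq:G}
\end{equation}
\end{lemma}

\begin{proof}
We have $u(A,\tau)=1$ and $u(t,\tau)=u(t+1,\tau)+(n/\tau)\,u(t+1,\sigma)$. From $g(B)=1$ and $g(\sigma)/g(\sigma-1)=(\sigma+n)/(\sigma+1)$, we get $\Gamma(B)=0$ and
\begin{equation}
\Gamma(\sigma)=1+(1+n/\sigma)\,\Gamma(\sigma-1).\label{eq:rec}
\end{equation}
The formula for $u$ follows by backward induction on $t$.

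Thus $u=1+c(g-1)$, where $c=n(\sigma+1)/((n-1)\tau)$ lies in $[B/S,2]$. The ratio $u/g$ is a convex combination of $1$ and $c$, which proves \eqref{eq:u}. At the root $c>1$, so $G\ge g(S-1)$. Finally,
\[
g(S-1)\ge\Big(\frac S{B+n}\Big)^{n-1}\ge(S/B)^{n-1}e^{-1/n},
\]
and $S/B\ge(1+\alpha/r)(1-1/B)$. These give \eqref{eq:G}.
\end{proof}

\subsubsection{The labels}
Put $\ell_t=\lfloor\log_2g(S-t)\rfloor$, so that $\ell_1\ge\dots\ge\ell_A=0$. For a code with $M$ messages, let
\[
k=\max\{\ell_1,\lceil\log_2M\rceil\},\qquad k_0=k-\ell_1.
\]
We assume $k_0\le S$. The root uses $k_0$ of its label bits, and a node of depth $t\ge2$ uses $\ell_{t-1}-\ell_t$ of them. The \emph{label} of a node is the concatenation of the bits used along its path. Leaves have labels of length $k$.

For $c\in\{0,1\}^k$ and $v$ of depth $t$, set
\[
w^c(v)=u(t,\tau(v))\,2^{-\ell_t}
\]
if $v$ is present and its label is a prefix of $c$, and set $w^c(v)=0$ otherwise. The new bits of a child agree with $c$ with probability $2^{\ell_{t+1}-\ell_t}$. The recursion for $u$ therefore shows that $w^c$ satisfies \eqref{eq:mart}. By \eqref{eq:u} its positive values lie in $[B/S,4]$, so it has spread $S$. The expected number of leaves with label $c$ is
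\[
\nu=G\,2^{-k}\ge2^{-k_0}.
\]

\subsubsection{Encoding}
Fix an accuracy $\eta\in[e^{-S},1/2]$, and put
\[
K=S^7,\qquad J=\big\lceil S^3K^24^{k_0}/\eta^2\big\rceil.
\]
The code is specified by three independent random objects, together called the \emph{seed}:
\begin{itemize}
\item a forest of $J$ independent trees, each with $(2K+1)$-wise independent records;
\item a uniformly random invertible affine map $\pi$ of $\mathbb F_2^k$;
\item a selector $U(c)=U_0+\sum_{j=1}^kc_jU_j$, where $U_0,\dots,U_k$ are independent and uniform modulo $(JK)!$.
\end{itemize}
The values of $U$ are uniform and pairwise independent.

Messages are identified with $M$ fixed elements of $\mathbb F_2^k$. To encode $m$, put $c=\pi(m)$ and search each tree for the live nodes of $w^c$. This finds all leaves with label $c$; let $N_c$ be their number. Choose the leaf $v$ whose rank among them is $U(c)\bmod N_c$, and transmit $\delta x(v)$. If $1\le N_c\le JK$, this choice is uniform.

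Every search of a tree is stopped after $K$ live nodes, and a fixed default word is sent if no leaf is found. Thus the running time is polynomial for every seed.

\subsection{Decoder}

If $|y|>S$, the decoder declares an error. Otherwise it works in two phases.

\subsubsection{Phase 1 (Search)}
In each tree, find the leaves $v$ with $x(v)\le y$. A branch is abandoned as soon as this inequality fails.

\subsubsection{Phase 2 (Re-encoding)}
For each label $c$ found, check whether $\pi^{-1}(c)$ is a message. If so, encode it, and keep it when its codeword $\delta x$ satisfies $x\le y$. The messages kept form the list. For unique decoding, output the first of them.

The analysis uses a second weight. Let $y\in\mathbb Z_+^n$ satisfy $A\le|y|\le S$, and put $\Delta=S-|y|$. Let $\tau_1,\tau_2,\dots$ be the parameters of the pulses on the path to $v$, including the current pulse. If $v$ is present and $x(v)\le y$, define
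\begin{equation}
w_y(v)=\frac n{\tau(v)}\,\big(y_{i(v)}-x_{i(v)}(v)+1\big)\prod_j\frac{\tau_j}{\tau_j-\Delta}.\label{eq:wy}
\end{equation}
Otherwise let $w_y(v)=0$. The denominators are positive because $\tau_j>B\ge\Delta$.

\begin{lemma}\label{lem:wy}
The function $w_y$ satisfies \eqref{eq:mart}, and its sum over the leaves of one tree has mean $1$. If $|y|=S$, it has spread $S$.
\end{lemma}

\begin{proof}
If $w_y(v)=0$, both children have weight zero. Let $v$ be live at depth $t<A$. Write $x,i,\tau$ for its data, $\Pi$ for the product in \eqref{eq:wy}, and $\sigma=S-t$. Then
\begin{align*}
w_y(v0)&=\frac n\tau\,(y_i-x_i)\,\Pi,\\
\E\,w_y(v1)&=\frac n\tau\cdot\frac1n\sum_{j=1}^n\frac n\sigma\,(y_j-x_j)\,\frac\sigma{\sigma-\Delta}\,\Pi=\frac n\tau\,\Pi,
\end{align*}
because $|y-x|=\sigma-\Delta$. These add up to $w_y(v)$. The same calculation gives mean $1$ at the root, and hence at every depth.

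If $\Delta=0$, then $\Pi=1$ and $1\le y_i-x_i+1\le S-t+1\le\tau$. So the positive values lie in $[n/S,n]$.
\end{proof}

\subsection{Performance}

Call the forest \emph{good} if both of the following hold.
\begin{enumerate}
\item In every tree, each weight $w^c$, and each weight $w_y$ with $|y|=S$, has at most $K$ live nodes.
\item Every label $c$ satisfies $N_c\ge(1-\eta)J\nu$.
\end{enumerate}
Any $y$ with $|y|\le S$ lies below an integer vector of sum $S$. So in a good forest no search is cut short, and the list consists of exactly those messages whose codewords lie below $Y$.

\begin{lemma}\label{lem:good}
The forest is good with probability at least $1-e^{-S}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:search}, the first condition fails with probability at most
\[
J\big(2^k+(S+1)^n\big)e^{-S^3/8}.
\]
For the second condition, fix $c$. In each tree, take the minimum of $K$ and the number of leaves with label $c$. These $J$ variables are independent, and each has mean at least
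\[
\nu-2^Ae^{-S^3/8}\ge(1-\eta/2)\nu.
\]
By Hoeffding's inequality, their sum is below $(1-\eta)J\nu$ with probability at most
\[
\exp\big(-J\eta^2\nu^2/(2K^2)\big)\le e^{-S^3/2}.
\]
The quantities $k$, $\log J$ and $n\log(S+1)$ are all $O(S)$. A union bound finishes the proof.
\end{proof}

\begin{theorem}\label{thm:list}
Let $\eta=1/2$ and $M\le2^{\ell_1}$, where
\[
\ell_1\ge(n-1)\log_2(1+\alpha/r)-2.
\]
Encoding and decoding take time polynomial in $S$. For every good forest, the following hold with $L=JK=O(S^{24})$.
\begin{enumerate}
\item[(a)] For every message and every noise vector $Z\ge0$ with $|Z|\le r$, the decoder returns at most $L$ messages, including the transmitted one.
\item[(b)] For each fixed such message and noise vector, the probability over $\pi$ and $U$ that the list contains another message is at most $LM2^{-\ell_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound on $\ell_1$ follows from \eqref{eq:G}. Here $k_0=0$, so $J=4S^{17}$. Part (a) and the running time follow from the definition of a good forest.

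For (b), condition on $U$ and on $\pi(m)$, where $m$ is the transmitted message. This fixes the output, and hence the at most $L$ labels found in Phase~1. Each of these other than $\pi(m)$ is the image of a message with probability at most $M/2^{\ell_1}$.
\end{proof}

For bounded $\alpha/r$, part (a) is within $O(\log n)$ bits of \eqref{eq:volume}. The noise may be chosen with full knowledge of the code and the message.

\subsection{Generalization}

Suppose that a fixed number $q$ of users share the channel, so that $Y=X_1+\dots+X_q+Z$ with $|X_j|\le\alpha_j$. Assume that the ratios $\alpha_j/r$ are bounded. For a set $T$ of users, write $\alpha_T=\sum_{j\in T}\alpha_j$.

\begin{theorem}\label{thm:mac}
Suppose that $R_1,\dots,R_q\ge0$ satisfy
\begin{equation}
\sum_{j\in T}R_j\le\log(1+\alpha_T/r)\quad\text{for every }T.\label{eq:region}
\end{equation}
Then there is a random polynomial-time code with $\log M_j\ge nR_j-O(\log n)$ for every $j$. Its error probability is at most $n^{-3}$ for each fixed choice of messages and of noise $Z\ge0$ with $|Z|\le r$.
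\end{theorem}

\begin{proof}
We use the rate-splitting theorem of Rimoldi and Urbanke \cite{RU}. Under \eqref{eq:region}, it divides the budgets of the users into at most $2q-1$ ordered layers $\beta_1,\beta_2,\dots$ such that
\[
R_j\le\sum_{l\text{ belonging to }j}\log(1+\beta_l/r_l),\qquad r_l=r+\sum_{l'>l}\beta_{l'}.
\]
For layer $l$, use the code of Theorem~\ref{thm:list} with parameters $(\beta_l,r_l)$, a fixed good forest, and $\lfloor2^{\ell_1}/(2qn^3L)\rfloor$ messages. Choose $\pi$ and $U$ independently for different layers. Omit a layer if it has $A=0$ or fewer than two messages. Each layer loses $O(\log n)$ nats.

Decode the layers in order, subtracting each decoded word from $Y$ before rounding for the next. If the earlier layers are correct, layer $l$ sees nonnegative noise of sum at most $r_l$, independent of its own $\pi$ and $U$. Theorem~\ref{thm:list}(b) and a union bound give the claim.
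\end{proof}

\section{Tree Coding for Fading Additive Exponential Noise Channel}

\subsection{System Model}

Now let
\[
Y_i=X_i+Z_i,\qquad Z_i=F\,E_i,\qquad i=1,\dots,n.
\]
The $E_i$ are independent exponential variables of mean $1$. The state $F>0$ is independent of them, is constant over the block, and is unknown at both ends. Every codeword satisfies $X\ge0$ and $|X|\le\alpha=na$. Fix $a>0$ and $\epsilon\in(0,1)$. We treat two cases.
\begin{enumerate}
\item \emph{No fading:} $F$ equals a constant $b>0$.
\item \emph{Quasi-static fading:} $F$ has a bounded density, which is continuous and positive at a point $b>0$ with $\Pr\{F>b\}=\epsilon$.
\end{enumerate}
In both cases put $s=a/b$.

Let $\rho=F(E_1+\dots+E_{n+1})$, where $E_{n+1}$ is one more independent exponential variable. Given $\rho$ and $F$, the noise is uniform on the simplex $\{z\ge0:|z|\le\rho\}$. Consequently
\begin{equation}
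Z=\rho\,e^{-E/n}D,\label{eq:polar}
\end{equation}
where $E$ is exponential with mean $1$, $D$ is uniform on $\{d\ge0:|d|=1\}$, and $\rho,E,D$ are independent. We begin with a converse.

\begin{lemma}\label{lem:converse}
Every code with $M$ messages and decoding lists of size $L$ has average error probability at least
\[
\E\Big[\Big(1-\frac LM(1+\alpha/\rho)^n\Big)_+\Big].
\]
This holds even if the receiver knows $F$.
\end{lemma}

\begin{proof}
Reveal $F$ and $\rho$ to the receiver. Under any message, the output has density at most $n!/\rho^n$ and lies in a fixed simplex of volume $(\alpha+\rho)^n/n!$. Each output is assigned at most $L$ messages. The conditional probability of success is therefore at most $(L/M)(1+\alpha/\rho)^n$.
\end{proof}

Define $\rho_n$ by $\Pr\{\rho>\rho_n\}=\epsilon$, and let $p_n$ be the density of $\rho$ at $\rho_n$.

\begin{lemma}\label{lem:local}
In both cases, $\rho_n/n\to b$, and $p_n\ge n^{-2}$ for large $n$. Suppose that $T_n$ is independent of $\rho$, that $\sup_n\E e^{c|T_n|}<\infty$ for some $c>0$, and that $\E T_n\to t$. Then
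\[
\Pr\{\rho>\rho_n+T_n\}=\epsilon-(t+o(1))\,p_n.
\]
\end{lemma}

\begin{proof}
We show that the density of $\rho$ equals $(1+o(1))p_n$ uniformly within distance $\log^2n$ of $\rho_n$.

Without fading, $\rho/b$ has the gamma law of shape $n+1$. Hence $\rho_n=bn+O(\sqrt n)$ and $p_n=\Theta(n^{-1/2})$. The logarithmic derivative of the density at $z$ is $n/z-1/b$, which is $O(n^{-1/2})$ in this range.

With fading, let $f$ be the density of $F$, and let $H=(E_1+\dots+E_{n+1})/n$. Then $\rho/n=FH\to F$ in probability, so $\rho_n/n\to b$. The density of $\rho/n$ at $z$ is $\E[f(z/H)/H]$. It tends to $f(b)$ along every sequence $z\to b$, because $f$ is bounded and continuous at $b$, and $1/H\to1$ in $L^1$. In particular, $p_n=\Theta(1/n)$.

The expansion follows by integrating the density. The event $|T_n|>\log^2n$ may be ignored, since its probability is smaller than every power of $n$.
\end{proof}

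\subsection{Pulse Expansion of a Typical Codeword}

The \emph{trajectory} of a leaf consists of its path and the positions of its pulses. It determines $x(v)$ and $w_y(v)$. Let $P_*$ give each trajectory its probability of occurring in a tree, divided by $G$. This is a probability distribution, and
\begin{equation}
\E\sum_{\text{leaves }v}\varphi(v)=G\,\E_*\varphi(v)\label{eq:spine}
\end{equation}
for every function $\varphi$ of the trajectory. This is the size-biased path familiar from branching processes \cite{LPP}. A trajectory involves only $A$ records, so limited independence does not affect \eqref{eq:spine}.

\begin{lemma}\label{lem:typical}
Suppose that $\alpha/r$ stays in a compact subset of $(0,\infty)$. With $P_*$-probability $1-O(n^{-3})$,
\begin{equation}
\tau(v)\le B\Big(1+O\Big(\frac{\log n}n\Big)\Big),\qquad
\sum_j\frac1{\tau_j}\ge\big(1-O(n^{-1/4})\big)\,n\Big(\frac1B-\frac1S\Big).\label{eq:typical}
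\end{equation}
\end{lemma}

\begin{proof}
Consider the path at depth $t<A$, with current parameter $\tau$. Put $\sigma=S-t$ and $\bar u=u(t+1,\sigma)\ge1$. By \eqref{eq:u} and \eqref{eq:rec}, $\Gamma(\sigma)=\bar u+\sigma(\bar u-1)/n$. Under $P_*$, the conditional probability that the next step starts a pulse is therefore
\[
\frac{(n/\tau)\,\bar u}{u(t,\tau)}=\frac{n\bar u}{\tau+n\bar u+\sigma(\bar u-1)}\ge\frac n{\tau+n},
\]
where we used $\sigma\le\tau$. Generate the path from independent uniform variables $\xi_t\in[0,1]$, starting a pulse when $\xi_t$ is at most this conditional probability.

Let $h=\lceil10(S+n)(\log n)/n\rceil$. Except with probability $An^{-10}=O(n^{-3})$, every $h$ consecutive indices include one with $\xi_t\le n/(S+n)$. On this event every pulse has length at most $h$, so $\tau\le S-t+h$ at every depth $t$. This gives the first bound. It also gives
\[
\sum_j\frac1{\tau_j}\ge\sum_{t=1}^{A-1}\frac1{S-t}\,\mathbf 1\Big\{\xi_t\le\frac n{S-t+h+n}\Big\}.
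\]
The terms on the right are independent and lie in $[0,1/B]$. Their sum has mean
\[
\big(1-O(n^{-1}\log n)\big)\,n(1/B-1/S)=\Theta(n/B).
\]
By the multiplicative Chernoff bound, the sum falls below $1-n^{-1/4}$ times its mean with probability $e^{-\Omega(\sqrt n)}$.
\end{proof}

\subsection{Tree Coding}

Theorem~\ref{thm:list}(b) gives up $O(\log n)$ nats in order to shorten the list. The next lemma avoids this loss. The selector keeps only one leaf among the many with a given label, so the close relatives of a codeword are rarely codewords themselves. The use of Jensen's inequality below follows \cite{YAG}.

\begin{lemma}\label{lem:rc}
Use the code of Section~III with parameters $\alpha,r,M,\eta$, and put $\mu=M/((1-\eta)G)$. Its error probability, averaged over the messages and the seed, is at most
\[
\Pr\{|Z|>r\}+\E\left[\frac\mu{\mu+w_y(v)}\,\mathbf 1\{|Z|\le r\}\right]+4\eta.
\]
Here $v$ has law $P_*$ and is independent of $Z$, and $y=x(v)+\lfloor Z/\delta\rfloor$.
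\end{lemma}

\begin{proof}
Forests that are not good contribute at most $e^{-S}\le\eta$. Fix a seed with a good forest. All codewords have the same sum, and the noise density on $\mathbb R_+^n$ depends only on $|Z|$. So $Y$ determines $|Z|$. When $|Z|\le r$, the transmitted message is uniform on the list, given $Y$.

The conditional probability of success is thus the reciprocal of the list size. By uniformity, this equals the conditional mean of
\[
w_y(v)\Big/\sum_{v'}w_y(v'),
\]
where $v$ is the transmitted leaf and $v'$ ranges over the leaves of the listed messages. Let $W$ be the part of the denominator coming from trees other than that of $v$. One minus the displayed ratio is at most
\begin{equation}
\mathbf 1\{\text{another listed leaf is in the tree of }v\}+\frac W{w_y(v)+W}.\label{eq:split}
\end{equation}

Now condition only on the good forest, the message $m$, its label $c=\pi(m)$, the value $U(c)$ and the noise. These determine $v$ and $y$. By pairwise independence, a leaf with label $c'\ne c$ is chosen for a message with probability at most
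\[
\frac M{2^k}\cdot\frac1{N_{c'}}\le\frac M{2^k(1-\eta)J\nu}=\frac\mu J.
\]
Since $\mu\le2^{k_0+1}$, the first term of \eqref{eq:split} has mean at most $K\mu/J\le\eta$.

The second term is increasing and concave in $W$. We may therefore replace $W$ by $\mu/J$ times the total $w_y$-weight of all leaves in the other trees. Next, given a good forest, each leaf is transmitted with probability at most
\[
\frac{2^{-k}}{(1-\eta)J\nu}=\frac1{(1-\eta)JG}.
\]
Use this bound, sum over all leaves $v$, and drop the requirement that the forest be good.

Given the tree containing $v$ and the noise, the other trees are independent of $y$. By Lemma~\ref{lem:wy}, their total leaf weight has mean $J-1$. A second use of concavity replaces $W$ by $\mu$. By \eqref{eq:spine}, the second term of \eqref{eq:split} contributes at most
\[
\frac1{1-\eta}\,\E\left[\frac\mu{\mu+w_y(v)}\,\mathbf 1\{|Z|\le r\}\right].
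\]
The factor $1/(1-\eta)$ adds at most $2\eta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider the AEN channel, without fading or with quasi-static fading. There are codes of length $n$ and average error probability at most $\epsilon$, whose description length, encoding time and decoding time are polynomial in $n$, and whose size satisfies
\begin{equation}
\log M\ge(n-1)\log\Big(1+\frac{na}{\rho_n}\Big)+\frac s{1+s}-\gamma-o(1).\label{eq:ach}
\end{equation}
Conversely, even with unlimited computation and with CSI at the receiver,
\begin{equation}
\log M^*(n,\epsilon)\le n\log\Big(1+\frac{na}{\rho_n}\Big)+1+o(1).\label{eq:conv}
\end{equation}
In particular, \eqref{eq:gap} holds.
\end{theorem}

\begin{proof}
Put $\iota(z)=\log(1+\alpha/z)$ and
\[
\theta_n=n\Big(\frac1{\rho_n}-\frac1{\rho_n+\alpha}\Big)\ \longrightarrow\ \theta=\frac1b-\frac1{a+b}.
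\]
Then $\theta b=s/(1+s)$. Uniformly for $t=O(\log n)$,
\begin{equation}
n\,\iota(\rho_n+t)=n\,\iota(\rho_n)-\theta_nt+o(1).\label{eq:taylor}
\end{equation}
Every $o(1)$ term in this proof is deterministic.

\emph{Converse.} Suppose that $\log M\ge n\iota(\rho_n)+c$ for a fixed $c>1$. By Lemma~\ref{lem:converse} with $L=1$, the error probability is at least
\[
\Pr\{E<\log M-n\iota(\rho)\},
\]
where $E$ is exponential with mean $1$ and independent of $\rho$. When $E\le3\log n$, equation \eqref{eq:taylor} and the monotonicity of $\iota$ show that this event is implied by
\[
\rho>\rho_n+(E-c)/\theta_n+o(1).
\]
By Lemma~\ref{lem:local}, the error probability is at least
\[
\epsilon+\big((c-1)/\theta-o(1)\big)p_n-n^{-3}.
\]
This exceeds $\epsilon$ for large $n$, which proves \eqref{eq:conv}.

\emph{Achievability.} Fix $c<\theta b-\gamma$, and choose
\[
M=\big\lfloor e^{(n-1)\iota(\rho_n)+c}\big\rfloor,\qquad r=\rho_n+\frac{5\log n}{\theta_n},\qquad\eta=n^{-3}.
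\]
By \eqref{eq:G} and \eqref{eq:taylor},
\begin{equation}
\log\mu\le5\log n+c+o(1),\qquad 2^{k_0}=O(n^5).\label{eq:mu}
\end{equation}
Hence $S$, $J$ and $K$ are polynomial in $n$, and so are the seed length and the running times.

We first bound the weight in Lemma~\ref{lem:rc}. Suppose that \eqref{eq:typical} holds and that $t=r-|Z|\ge0$. Let $\beta=D_{i(v)}$, with $D$ as in \eqref{eq:polar}. It has the $\mathrm{Beta}(1,n-1)$ law and is independent of $\rho$ and $E$. Then
\begin{align}
\log w_y(v)
&\overset{(a)}{\ge}\log\Big(\frac n{\tau(v)}\max\Big\{1,\frac{\beta|Z|}\delta\Big\}\Big)+\frac t\delta\sum_j\frac1{\tau_j}\nonumber\\
&\overset{(b)}{\ge}\log(n\beta)+\log\max\Big\{\frac1B,1-\frac tr\Big\}+\big(1-O(n^{-1/4})\big)\theta_nt-o(1)\nonumber\\
&\overset{(c)}{\ge}\log(n\beta)+\big(1-O(n^{-1/4})\big)\theta_nt-o(1),\label{eq:weight}
\end{align}
where
\begin{itemize}
\item[$(a)$] uses \eqref{eq:wy}, together with $\lfloor z\rfloor+1\ge\max\{1,z\}$, $-\log(1-z)\ge z$ and $\Delta\ge t/\delta$;
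\item[$(b)$] uses \eqref{eq:typical}, $\beta\le1$, and $n(1/B-1/S)/\delta=\theta_n(1+O(n^{-1}\log n))$;
\item[$(c)$] uses $r=\Theta(n)$ and $\log\max\{1/B,1-z\}\ge-2z\log B$ for $z\in[0,1]$, which is checked separately for $z\le1/2$ and $z>1/2$.
\end{itemize}

Let $\Lambda>0$ be a further independent variable with $\Pr\{\Lambda\ge z\}=1/(1+z)$. Then $\mu/(\mu+w)=\Pr\{w\le\mu\Lambda\}$. By Lemma~\ref{lem:rc}, the average error probability is at most $4\eta$ plus the probability of the event
\[
\mathcal E=\{|Z|>r\}\cup\{|Z|\le r,\ w_y(v)\le\mu\Lambda\}.
\]

Put $\Xi=\log\Lambda-\log(n\beta)$. We have $\Pr\{n\beta\le z\}\le z$ and $\Pr\{n\beta\ge z\}\le e^{-z/2}$, so $\Xi$ has exponential tails, uniformly in $n$. Also $\E\log\Lambda=0$, and
\[
\E\,\Xi=\sum_{j=1}^{n-1}\frac1j-\log n\ \longrightarrow\ \gamma.
\]
Outside an event of probability $O(n^{-3})$, the bounds \eqref{eq:typical} hold, $E\le3\log n$, and $-4\log n\le\Xi\le6\log n$. In that case $5\log n+c+\Xi$ is positive and $O(\log n)$. By \eqref{eq:mu} and \eqref{eq:weight}, either part of $\mathcal E$ then implies
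\[
|Z|\ge r-\frac{5\log n+c+\Xi}{\theta_n}-o(1)=\rho_n-\frac{c+\Xi}{\theta_n}-o(1).
\]
Since $\rho=|Z|e^{E/n}\ge|Z|(1+E/n)$, it follows that $\rho>\rho_n+T_n$, where
\[
T_n=\frac{\rho_n}n\,E-\frac{c+\Xi}{\theta_n}-o(1).
\]
The variable $T_n$ is independent of $\rho$, and its mean tends to $b-(c+\gamma)/\theta>0$. Lemma~\ref{lem:local} bounds the average error probability by
\begin{equation}
\epsilon-\Big(b-\frac{c+\gamma}\theta-o(1)\Big)p_n+O(n^{-3}),\label{eq:final}
\end{equation}
which is less than $\epsilon$ for large $n$. Some seed does at least as well as the average. Letting $c$ increase slowly to $\theta b-\gamma$ proves \eqref{eq:ach}.

Finally, $\iota(\rho_n)\to\log(1+s)$. Subtracting \eqref{eq:ach} from \eqref{eq:conv} gives \eqref{eq:gap}.
\end{proof}

\begin{corollary}
Without fading, both $\log M^*(n,\epsilon)$ and the logarithm of the size of these codes equal
\[
n\log(1+s)-\sqrt n\,\frac s{1+s}\,Q^{-1}(\epsilon)+O(1).
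\]
\end{corollary}

\begin{proof}
The Berry--Esseen theorem gives $\rho_n=b(n+\sqrt n\,Q^{-1}(\epsilon))+O(1)$. Substitute this in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For fixed $c$, the bound \eqref{eq:final} is $\epsilon-\Omega(n^{-2})$. By Markov's inequality, a fraction $\Omega(n^{-2})$ of the seeds retain half of this margin. If the noise can be sampled efficiently, a suitable seed can therefore be found in randomized polynomial time, by drawing seeds and testing them in simulation.
\end{remark}

The multiple-access region follows from the same converse.

\begin{corollary}
Let $q$ users have budgets $na_1,\dots,na_q$, and put $a_T=\sum_{j\in T}a_j$. In either noise model, the message sizes achievable with error probability $\epsilon$ are described, up to $O(\log n)$ nats per user, by
\[
\sum_{j\in T}\log M_j\le n\log(1+na_T/\rho_n)\quad\text{for every }T.
\]
They are achieved to this accuracy in polynomial time.
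\end{corollary}

\begin{proof}
Reveal the messages of the users outside $T$, and apply \eqref{eq:conv} to the sum of the remaining codewords. This proves the converse. For achievability, use Theorem~\ref{thm:mac} with $r=\rho_n+1$. By Lemma~\ref{lem:local}, $\Pr\{|Z|>r\}\le\Pr\{\rho>r\}\le\epsilon-n^{-3}$ for large $n$.
\end{proof}

\subsection{Small Error Probabilities}

We now allow $\epsilon$ to depend on $n$.

\begin{theorem}\label{thm:small}
Without fading, for every $\epsilon\in(0,1/2]$ there is a polynomial-time code with error probability at most $\epsilon$ and
\[
\log M\ge\log M^*(n,\epsilon)-\log(1/\epsilon)-O(\log n).
\]
The running time and the implied constant do not depend on $\epsilon$.
\end{theorem}

\begin{proof}
Choose $r$ with $\Pr\{|Z|>r\}=(1-1/n)\epsilon$. It exceeds the median of $|Z|$, so $r\ge b(n-1)$ and $\alpha/r$ is bounded. Fix a good forest and apply Theorem~\ref{thm:list}(b) with $M=\lfloor\epsilon2^{\ell_1}/(nL)\rfloor$. Some choice of $\pi$ and $U$ gives error probability at most $\epsilon$, and
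\[
\log M\ge n\log(1+\alpha/r)-\log(1/\epsilon)-O(\log n).
\]
If $A=0$ or $M<2$, a single codeword satisfies the same inequality.

For the converse, let $f_n$ be the gamma density of $|Z|$. The formula for gamma tails gives
\[
\Pr\{\rho>r\}=\Pr\{|Z|>r\}+(r/n)f_n(r).
\]
The hazard rate of $|Z|$ is increasing, and it has order $n^{-1/2}$ at the median. Hence $\Pr\{\rho>r\}\ge(1+1/n)\epsilon$ for large $n$. Lemma~\ref{lem:converse} now gives
\[
M^*(n,\epsilon)\le(n+1)(1+\alpha/r)^n.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\epsilon\to0$ and $\log(1/\epsilon)=o(n)$. In the proof above, $r/b=n+(1+o(1))\sqrt{2n\log(1/\epsilon)}$. So both $\log M$ and $\log M^*(n,\epsilon)$ equal
\[
n\log(1+s)-(1+o(1))\,\frac s{1+s}\sqrt{2n\log(1/\epsilon)}.
\]
Thus the optimal constant is attained throughout the moderate deviations regime, which was studied for discrete channels in \cite{AW}.
\end{remark}

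\begin{remark}
At a fixed rate $0<R<\log(1+s)$, Theorem~\ref{thm:list}(a) allows $r=(1-o(1))\,na/(e^R-1)$. The list misses the message only when $|Z|>r$. Without fading, this gives the exponent
\[
\lambda-1-\log\lambda,\qquad\lambda=s/(e^R-1).
\]
By Lemma~\ref{lem:converse}, no code with lists of size $e^{o(n)}$ has a larger exponent.
\end{remark}

\subsection{Numerical Results}

The table evaluates the limiting bound \eqref{eq:gap} on $\log_2M^*-\log_2M$. The entries are bits per block. Under fading, the SNR shown is the outage SNR.

\begin{center}
\begin{tabular}{l|cccc}
SNR (dB) & $-10$ & $0$ & $10$ & $20$\\\hline
Loss (bits) & $2.28$ & $2.55$ & $4.42$ & $7.51$
\end{tabular}
\end{center}

\section{Conclusion}

On the exponential noise channel, with or without quasi-static fading, polynomial-time codes come within a constant number of bits of the best codes. The reason is geometric. The mean room left for a pulse on a random coordinate depends only on the sum of the output. A tree can therefore grow at the rate given by the volume bound while the part lying below any admissible output stays critical.

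The results have several limits. The polynomials have high degree, which we have not tried to reduce, so the scheme is not practical as it stands. The seed is found by a randomized procedure. At a fixed rate below capacity, we attain the optimal exponent only with list decoding. For ergodic fading over many blocks, the setting of \cite{SKV}, Theorem~\ref{thm:list} gives the rate determined by the mean noise level, but it does not exploit CSI at the receiver. Finally, the argument depends on the noise being nonnegative. Whether a constant loss is possible in polynomial time on the Gaussian channel or the binary symmetric channel remains open.

\end{document}
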